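# Global boundedness and uniqueness for a strongly degenerate haptotaxis system in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Winkler and Surulescu constructed global weak solutions of a one-dimensional haptotaxis system whose diffusivity may vanish on an arbitrary closed set. We extend their theorem to every dimension. We also prove that there is a unique energy solution that is bounded on finite time intervals. In dimensions one and two this needs no further assumption. In higher dimensions it holds for a class of sources that includes the zero source and all logistic sources. No smallness is assumed. In particular, the system $u_t=\Delta u-\nabla\cdot(u\nabla w)$, $w_t=-uw$ has global classical solutions for large data in every dimension.

## 1. Known results and the main theorem

In a bounded domain $\Omega\subset\mathbb R^n$ we study
$$
u_t=\nabla\cdot J+uf(x,u,w),\qquad J=D(x)(\nabla u-u\nabla w)+u\,\mathbf a(x),\qquad w_t=-ug(w), \tag{1}
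$$
with $J\cdot\nu=0$ on $\partial\Omega$ and initial data $(u_0,w_0)$. The choice $\mathbf a=\operatorname{div}D$ gives the myopic diffusion $\nabla\nabla:(Du)$ used in glioma models.

### Known results

* Winkler and Surulescu [11] proved the existence of a global weak solution for $n=1$, $D=d$ and $\mathbf a=d_x$, with $\sqrt d$ Lipschitz and $f$ bounded above. Boundedness and uniqueness were left open; see [13].
* Winkler [10] and Winkler and Stinner [12] treated a different one-dimensional regime, in which $\int 1/d<\infty$. There $u$ can become unbounded instantly.
* Heihoff [6] treated $n\in\{2,3\}$, $g(w)=w$ and $f=\mu(1-u^{r-1})$ with $\mu>0$, $r\ge2$. He obtained weak solutions for degenerate tensors under a divergence estimate and a compact embedding hypothesis. The latter excludes $D=0$ on an open set. For positive definite $D$ he obtained classical solutions if $r>2$ or $\mu\ge\|w_0\|_\infty$. His method was recently adapted to a related model in [7].
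* For $D=I$, $\mathbf a=0$ and $f=0$, Corrias, Perthame and Zaag [1, 2] obtained global weak solutions, and $L^p$ bounds for data small in $L^{n/2}$. I know of no earlier large-data boundedness theorem for this system when $n\ge3$.
* For a consumed signal that *diffuses*, global classical solvability in all dimensions is the subject of a recent preprint of Shi, Wang and Yang [9]. Their method uses the smoothing of the signal equation, which (1) lacks.

### Hypotheses

**(H1)** $\Omega$ is a bounded Lipschitz domain, $d\ge0$, and $\sqrt d$ is Lipschitz on $\bar\Omega$. The symmetric matrix $D$ and the vector $\mathbf a$ are measurable, and for some $\Lambda\ge1$,
$$\Lambda^{-1}d\,I\le D\le\Lambda d\,I,\qquad |\mathbf a|\le\Lambda\sqrt d .$$

**(H2)** $0\le u_0\in L^\infty(\Omega)$, $0\le w_0\le M$, and $\sqrt{w_0}\in W^{1,p}(\Omega)$ for some $p>n$, $p\ge2$.

**(H3)** $g\in C^1([0,M])$, $g(0)=0$, and $g'>0$ on $[0,M]$.

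**(H4)** $f$ is locally Lipschitz and bounded above on $\bar\Omega\times[0,\infty)\times[0,M]$.

Hypothesis (H1) covers myopic diffusion with $D=dD_0$, where $D_0$ is Lipschitz and uniformly positive definite. For boundedness when $n\ge3$ we also use:

**(F)** $f(x,u,w)+h(u)$ is bounded for some nondecreasing $h:[0,\infty)\to[0,\infty)$.

Examples are $f=0$, every bounded $f$, and $f=\mu(1-u^\gamma-w)$ or $f=\mu(1-u^\gamma)$ with $\mu\ge0$, $\gamma\ge1$.

Put $P=\{x\in\Omega:d(x)>0\}$ and $P_T=P\times(0,T)$. A *global weak solution* is a pair $u\ge0$, $0\le w\le M$ such that, for every $T$:

* $u,\,uf\in L^1(\Omega\times(0,T))$, $\ u,w\in L^1(0,T;W^{1,1}_{\rm loc}(P))$, and $J\in L^1(P_T)$;
* $w=w_0-\int_0^tug(w)$ almost everywhere;
* for all Lipschitz $\phi$ with compact support in $\bar\Omega\times[0,\infty)$,
$$
-\int_0^\infty\!\!\int_\Omega u\phi_t-\int_\Omega u_0\phi(\cdot,0)=-\int_0^\infty\!\!\int_PJ\cdot\nabla\phi+\int_0^\infty\!\!\int_\Omega uf\phi. \tag{2}
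$$

It is a *bounded energy solution* if also $u\in L^\infty(\Omega\times(0,T))$ and $\sqrt d\,\nabla u,\ \sqrt d\,\nabla w\in L^2(P_T)$ for every $T$.

**Theorem 1.** *Let $n\ge1$ and assume (H1)–(H4).*

**(a)** *Problem (1) has a global weak solution.*

**(b)** *If $n\le2$, or if (F) holds, there is exactly one bounded energy solution. It is locally Hölder continuous in $\{x\in\bar\Omega:d(x)>0\}\times(0,\infty)$.*

**(c)** *In case (b), suppose also that $d>0$ on $\bar\Omega$, that $\partial\Omega,D,\mathbf a,g$ are smooth, and that $u_0,w_0\in C^{2+\vartheta}(\bar\Omega)$, $\vartheta>0$, satisfy the boundary condition. Then $u,w\in C^{2,1}(\bar\Omega\times[0,\infty))$.*

### What is new

The hypotheses of [11] imply (H1)–(H4) with $n=1$, $p=2$. Thus (a) extends the theorem of [11] to all dimensions, and (b) adds boundedness and uniqueness in its entire original setting. Compared with [6], no damping is needed, $\{d=0\}$ may be any closed set, and the solution is bounded and unique. To my knowledge, (b) and (c) are new for $n\ge3$ even when $D=I$, $\mathbf a=0$, $f=0$ and $g(w)=w$.

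Our bounds depend on the time horizon. Tensors whose eigenvalues vanish at different rates are not covered, and the weak existence theorem of [6] is not contained in ours.

### Plan and borrowed ideas

Put $b=ue^{-w}$ and $Z=\int_0^tb$. Section 4 shows that mass cannot concentrate at a point where $Z$ is bounded. So wherever $b$ is close to a large maximum, the tissue is nearly exhausted. Section 5 iterates this smallness until the superlinear term in the equation for $b$ is harmless.

The substitution $b=ue^{-w}$ and the entropy are classical [1, 2, 4]. Lemma 2 follows De Giorgi, Moser [8] and Grigor'yan; its analogue for monotone weights on graphs is in [3]. Finding one good scale and then proving decay is a standard scheme for elliptic systems [5]. The gluing with an ODE on $\{d=0\}$ comes from [11]. The time-integrated test function used for uniqueness goes back to Oleinik.

## 2. A linear lemma

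Write $Q_r=B_r\times(-r^2,0)$. Let $A$ be measurable, symmetric, bounded and uniformly elliptic. Let
$$1\le\rho\le C,\qquad \rho_t\in L^\infty,\qquad\rho_t\le0 .$$
Solutions and subsolutions are in the usual energy class, and $\rho v_t$ means $(\rho v)_t-\rho_tv$. Chain rules are justified by Steklov averaging. **The constants below do not depend on $\|\rho_t\|_\infty$.**

**Lemma 2.**

(i) *If $\rho v_t\le\nabla\cdot(\rho A\nabla v+G)+F$ in $Q_r$, then*
$$\sup_{Q_{r/2}}v\le C\Big(\frac1{|Q_r|}\int_{Q_r}v_++r\|G\|_\infty+r^2\|F_+\|_\infty\Big),$$
*with the norms taken over $\{v>0\}$. This also holds if $v$ starts at a later time with nonpositive data and $v_+$ is extended by zero.*

(ii) *Let $\inf b>0$ and $\rho b_t=\nabla\cdot(\rho(A\nabla b+b\mathbf a))+\rho qb$ in $B_{2r}\times(-r^2,0)$. Suppose that $|\mathbf a|\le C/r$, and that $q\ge-C/r^2$ on $\{b<k\}$. If $|\{b\ge k\}\cap Q_r|\ge\nu|Q_r|$, then $b\ge c_\nu k$ on $B_r\times(-c_\nu r^2,0)$.*

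(iii) *If equality holds in (i) with $r=1$, then for some $\alpha\in(0,1)$,*
$$\|v\|_{C^{\alpha,\alpha/2}(Q_{1/2})}\le C(\|v\|_{L^1(Q_1)}+\|G\|_\infty+\|F\|_\infty).$$

*Proof.* (i) Test with $(v-k)_+\eta^2$, where $k\ge0$ and $\eta$ is a cutoff. Since $\rho_t\le0$,
$$\rho\,\partial_t(v-k)_+^2\ge\partial_t\big(\rho(v-k)_+^2\big).$$
We therefore obtain the usual level-set energy inequalities, with no term involving $\rho_t$. De Giorgi's iteration gives the estimate with an $L^2$ mean. The standard interpolation on nested cylinders replaces it by the $L^1$ mean.

(ii) Scale to $r=k=1$. Let $\Phi(b)=b-1-\log b$ for $b<1$ and $\Phi(b)=0$ otherwise. Then $|b\Phi'|\le1$ and $\Phi''=b^{-2}1_{\{b<1\}}\ge(\Phi')^2$. By Young's inequality, $v=\Phi(b)\ge0$ satisfies
$$\rho v_t\le\nabla\cdot(\rho A\nabla v+G)-c|\nabla v|^2+C,\qquad|G|\le C.$$
Take a radially nonincreasing cutoff $\eta$ in $B_2$ that equals $1$ on $B_{3/2}$. Put $I(t)=\int\rho v\eta^2$ and $\mu(t)=|\{b(\cdot,t)\ge1\}\cap B_1|$.

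Let $\bar v$ be the $\eta^2$-weighted mean of $v$. The weighted Poincaré inequality $\int\eta^2|v-\bar v|^2\le C\int\eta^2|\nabla v|^2$ from [8] gives $\mu I^2\le C\int\eta^2|\nabla v|^2$. Using $\rho_t\le0$, we get
$$I'\le-c\mu I^2+C.$$
So $\tilde I=I-C(t+1)$ is nonincreasing, and $(1/\tilde I)'\ge c\mu$ as long as $\tilde I>0$. Hence
$$I(t)\le C+C\Big(\int_{-1}^t\mu\Big)^{-1}\le C/\nu\qquad\text{for }t>-\nu/2 .$$
Part (i), applied in cylinders of radius $c\sqrt\nu$, bounds $v$ on $B_1\times(-\nu/4,0)$.

(iii) By (i), $v$ is locally bounded. In an interior cylinder of radius $2r$, take $\varkappa>r\|G\|_\infty+r^2\|F\|_\infty$. Both $b=v-\inf v+\varkappa$ and $b=\sup v-v+\varkappa$ satisfy the equation in (ii), with $\mathbf a=\pm G/(\rho b)$ and $q=\pm F/(\rho b)$. One of them is at least $\frac12\operatorname{osc}v$ on half of $Q_r$. Thus
$$\operatorname{osc}_{Q_{cr}}v\le(1-c)\operatorname{osc}_{Q_{2r}}v+\varkappa,$$
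and iteration gives the claim. ∎

## 3. Local estimates

Call a solution on $[0,T]$ *regular* if $d>0$ on $\bar\Omega$ and $b=ue^{-w}$ is positive and continuous on $\bar\Omega\times[0,T]$ and belongs to $H^1(\Omega\times(0,T))$.

In Sections 3–5 all solutions are regular. Constants may depend on $\Omega,\Lambda,M,p,f,g$ and on upper bounds for $T$, $\|\sqrt d\|_{W^{1,\infty}}$, $\|u_0\|_\infty$ and $\|\sqrt{w_0}\|_{W^{1,p}}$. **They do not depend on $\min d$.** Our goal is the following estimate.

**Proposition 3.** *If $n\le2$ or (F) holds, every regular solution satisfies $b\le C$.*

### Charts

Fix $x_0\in\bar\Omega$ and put $\ell=c\sqrt{d(x_0)}$ with $c$ small. If $B(x_0,2\ell)\subset\Omega$, use the map $\xi\mapsto x_0+\ell\xi$ on $B_2$. Otherwise, in suitable orthogonal coordinates, $\Omega$ is locally $\{x_n>\psi(x')\}$ and $x_0=(x_0',\psi(x_0')+z)$ with $z\ge0$. Then use the folding map
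$$\xi\mapsto\big(x_0'+\ell\xi',\ \psi(x_0'+\ell\xi')+|z+\ell\xi_n|\big).$$
Since $\sqrt d$ is Lipschitz, $d$ is comparable to $d(x_0)$ on the image. The Jacobian is $\pm\ell^n$. A test function on $B_2$, summed over preimages, is a Lipschitz test function on $\bar\Omega$.

Hence the pulled-back functions solve (1) in $B_2\times(0,T)$, with $D$ replaced by a symmetric matrix $A(\xi)$, and
$$cI\le A\le CI,\qquad|\mathbf a|\le C,\qquad\|\nabla\sqrt{w_0}\|_{L^p(B_2)}\le C\ell^{1-n/p}\le C.$$
The image of $B_s$ contains $\bar\Omega\cap B(x_0,cs\ell)$ and lies in $B(x_0,Cs\ell)$. So the image of $B_1$ is covered by a bounded number of images of $B_{1/2}$ under charts of comparable size.

From now on we work in charts. With $\rho=e^w$ we have $-Cb\le\rho_t\le0$ and
$$
\rho b_t=\nabla\cdot\big(\rho(A\nabla b+b\mathbf a)\big)+\rho qb,\qquad q=f+ug(w). \tag{3}
$$
Let $\mathcal W$ be the flow of the decreasing vector field $-e^wg(w)$. It is Lipschitz on $[0,\infty)\times[0,M]$, and
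$$
w=\mathcal W(Z,w_0)\le Me^{-cZ},\qquad Z(x,t)=\int_0^tb(x,s)\,ds. \tag{4}
$$

### The local entropy inequality

Put
$$\Gamma=\frac{|\nabla u|^2}u+u|\nabla w|^2 .$$
Then $|\nabla\sqrt u|^2+|\nabla\sqrt b|^2\le C\Gamma$ and $|J|\le C(\sqrt{u\Gamma}+u)$.

Let $y=\int_0^wg^{-1/2}$. It solves $y_t=-u\sqrt{g(w)}$, and $\frac d{dy}\sqrt{g(w)}=\frac12g'(w)$. So $y$ is a Lipschitz function of $(Z,\sqrt{w_0})$, and $\nabla y,\nabla u,\nabla y_t\in L^2$. Moreover,
$$
\tfrac12\partial_t(A\nabla y\cdot\nabla y)=-A\nabla u\cdot\nabla w-\tfrac12ug'(w)A\nabla y\cdot\nabla y\le-A\nabla u\cdot\nabla w-cu|\nabla w|^2. \tag{5}
$$
Let $\eta$ be a spatial cutoff, and let either $k=1$ or $k(t)=\int\eta^2u/\int\eta^2$. Define
$$\mathcal H=\int\eta^2\Big(u\log\frac uk-u+k+\frac12A\nabla y\cdot\nabla y\Big)\ge0 .$$
Test (1) with $\eta^2\log(u/k)$ and add $\eta^2$ times (5). The term containing $k'$ vanishes, and the terms $\pm\eta^2A\nabla u\cdot\nabla w$ cancel. Apply Young's inequality to $\eta^2\mathbf a\cdot\nabla u$ and to $2\eta\log(u/k)J\cdot\nabla\eta$. This gives
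$$
\mathcal H'+c\int\eta^2\Gamma\le C\int|\nabla\eta|^2u\log^2\frac uk+C\int\eta^2u+\int\eta^2uf\log\frac uk. \tag{6}
$$

Write $\langle v\rangle_r$ for the mean over $B_r$, and $\operatorname{Var}_rv=\min_{c\in\mathbb R}\langle(v-c)^2\rangle_r$. If $1_{B_{r/2}}\le\eta\le1_{B_r}$ and $k$ is the weighted mean above, then for every $\varepsilon>0$,
$$
\big\langle\eta\,u\log^2(u/k)\big\rangle_r\le\varepsilon r^2\langle\Gamma\rangle_r+C_\varepsilon\operatorname{Var}_r\sqrt u. \tag{7}
$$

To prove (7), scale to $r=1$ and put $\varphi=(\sqrt u-\sqrt k)^2$ and $s=1/(n+1)$. The triangle inequality in $L^2(\eta^2dx)$ gives $|\sqrt k-\langle\sqrt u\rangle_1|^2\le C\operatorname{Var}_1\sqrt u$. Hence $\|\varphi\|_1\le C\operatorname{Var}_1\sqrt u$. Sobolev's inequality gives $\|\varphi\|_{1+s}\le C(\int_{B_1}\Gamma+\|\varphi\|_1)$.

On $\{u\le4k\}$ we have $u\log^2(u/k)\le C\varphi$. On $\{u>4k\}$ we have $u\le4\varphi$, so
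$$u\log^4(u/k)\le Ck^{-s}\varphi^{1+s},\qquad\int_{\{u>4k\}}\eta^2u\le C\min(k,\|\varphi\|_1)\le Ck^s\|\varphi\|_1^{1-s}.$$
By Cauchy–Schwarz, this set contributes at most $C\|\varphi\|_1^{(1-s)/2}\|\varphi\|_{1+s}^{(1+s)/2}$. Young's inequality gives (7).

**Lemma 4.** *In every chart, $\ \sup_t\int_{B_1}u\log(2+u)+\int_0^T\!\int_{B_1}\Gamma\le C$.*

*Proof.* Let $\Psi(u)=u\log u-u+1$, and define
$$H(t)=2+\sup_{\rm charts}\,\sup_{s\le t}\int_{B_1}\Psi(u(\cdot,s)),\qquad\mathcal E(t)=\sup_{\rm charts}\int_0^t\!\!\int_{B_1}\Gamma.$$
Both are finite because $\min d>0$. By (H4), $uf\log u\le C(1+u\log^2u)$. By (7) with $\eta=1_{B_1}$ and Jensen's inequality,
$$\int_{B_1}u\log^2u\le\varepsilon\int_{B_1}\Gamma+C_\varepsilon\langle u\rangle_1+C\langle u\rangle_1\log^2\langle u\rangle_1\le\varepsilon\int_{B_1}\Gamma+C_\varepsilon H\log H.$$
Now (6) with $k=1$ and the covering property give
$$H(t)+\mathcal E(t)\le C+C\varepsilon\mathcal E(t)+C_\varepsilon\int_0^tH\log H.$$
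Absorb the term $C\varepsilon\mathcal E$ and compare with the ODE $H'=CH\log H$, whose solutions are global. ∎

### Points near the maximum

Put $m=\max_{\bar\Omega\times[0,T]}b$ and $m_0=2\|u_0\|_\infty+2$.

**Lemma 5.** *Let $m\ge m_0$, $0<s\le\frac14$ and $R\ge1$. Suppose that $q\le R$ on $\{b>(1-2s)m\}$. If $b(x_0,t_0)>(1-s)m$ and $r\le c_0s/\sqrt R$, then in the chart at $x_0$,*
$$
\big|\{b>m/2,\ t>0\}\cap\big(B_r\times(t_0-r^2,t_0)\big)\big|\ge c\,r^{n+2}. \tag{8}
$$
*Consequently,*
$$
m\log m\le C(\sqrt R/s)^n. \tag{9}
$$

*Proof.* The function $v=b/m-(1-2s)$ is at most $2s$ and is initially nonpositive. Let $\nu$ be the fraction of the cylinder on which $v>0$. Lemma 2(i) gives
$$s\le C(2s\nu+r+r^2R)\le2Cs(\nu+c_0).$$
For small $c_0$ this proves (8). For (9), use (8) at a maximum point with $r=c_0s/\sqrt R$. On some time slice, $b>m/2$ on a set of measure at least $cr^n$. Now apply Lemma 4. ∎

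We may always take $s=\frac14$ and $R=Cm$. The lemma has three immediate consequences.

1. **Short times.** Apply (8) to the solution stopped when $b$ first reaches $m_0$. This gives a constant $\tau>0$ such that $b\le m_0$ for $t\le\tau$.
2. **Dimensions $n\le2$.** Inequality (9) reads $m\log m\le Cm^{n/2}$, which proves Proposition 3.
3. **Strong damping.** Suppose (F) holds and $\limsup_{u\to\infty}h(u)/u=\infty$. There are arbitrarily large $m_1$ with $h(m_1/2)\ge e^Mg(M)m_1$. If $b$ reaches such a level, stop the solution at that time. Then $q\le C$ on $\{b>m_1/2\}$, so (9) gives $m_1\le C$. Thus a sufficiently large such level is never reached, and Proposition 3 follows.

In Sections 4 and 5 we may therefore assume that
$$n\ge3,\qquad\text{(F) holds with }h(u)\le C(1+u),\qquad T\ge\tau.$$

## 4. No concentration where $Z$ is bounded

Fix a dyadic $r_0\le\frac12$ with $2r_0^2\le\tau$ and $4m_0r_0^2\le1$. In the chart at $x_0$, define for $r\le r_0$
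$$S(r)=\int_0^T\langle b\rangle_r,\qquad E(r)=r^2\int_0^T\langle\Gamma\rangle_r,\qquad N(r)=\sup_{r^2\le t\le T}\int_{t-r^2}^t\langle b\rangle_r,$$
$$O_u(r)=\int_0^T\operatorname{Var}_r\sqrt u,\qquad O_b(r)=\int_0^T\operatorname{Var}_r\sqrt b.$$
We integrate over the whole past because $w$ retains gradients created at all earlier times. Note that $N\le S$, and that $N(s)\le(r/s)^nN(r)$ for $s\le r$.

These quantities are invariant under the rescaling $b\mapsto r^2b(rx,r^2t)$, $w\mapsto w(rx,r^2t)$. After this rescaling,
$$
|\mathbf a|\le Cr,\qquad|q|\le C(r^2+b),\qquad|\rho_t|\le Cb,\qquad b\le Cr^2\ \text{ for }t\le2. \tag{10}
$$

**Proposition 6.** *For all $K\ge1$ and $\varepsilon>0$ there is $r_*(K,\varepsilon)>0$ such that $Z(x_0,T)\le K$ implies $N(r)\le\varepsilon$ for all $r\le r_*$.*

*Proof.* Radii are dyadic until the last line. Constants that depend on $K$ carry a subscript $K$.

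### Step 0. A Caccioppoli inequality

Use (6) with the weighted mean $k$, where $1_{B_{r/2}}\le\eta\le1_{B_r}$ and $|\nabla\eta|^2\le Cr^{-2}\eta$. Monotonicity of $h$ and Jensen's inequality give
$$\int\eta^2uh(u)\log\frac uk\ge h(k)\int\eta^2u\log\frac uk\ge0.$$
So the source term in (6) is at most $C\int\eta^2u(1+\log^2(u/k))$. By (H2), $\mathcal H(0)\le Cr^{n-2n/p}$.

Integrate in time, multiply by $r^{2-n}$, and apply (7). With $\beta=\min(1,2-2n/p)>0$, we obtain
$$
E(r/2)\le\tfrac12E(r)+C\big(O_u(r)+r^2S(r)+r^\beta\big). \tag{11}
$$

### Step 1. Mass near $x_0$ forces consumption at $x_0$

Let $2r^2\le t\le T$ and $\mu>0$. We claim that
$$
\int_{t-r^2}^t\langle b\rangle_{r/2}\ge\mu\quad\text{and}\quad\int_{t-2r^2}^t\langle b+r^2\Gamma\rangle_r\le L\mu \tag{12}
$$
imply
$$
b(0,\cdot)\ge c_L\min(\mu,1)\,r^{-2}\quad\text{on }(t-c_Lr^2,t). \tag{13}
$$

Rescale to unit radius. For a cutoff $\eta$, equation (1) gives $\frac d{dt}\int\eta u\le C\int_{B_1}(b+\Gamma)$. Hence $\int_{B_{1/2}}b\le CL\mu$ throughout $(t-1,t)$. The parabolic Sobolev inequality for $\sqrt b$ then gives
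$$\|b\|_{L^{1+2/n}(B_{1/2}\times(t-1,t))}\le CL\mu.$$
By Hölder's inequality and the first condition in (12), $b\ge\mu/2$ on a subset of this cylinder of measure at least $c_L$. Lemma 2(ii) with $k=\frac12\min(\mu,1)$ applies by (10) and proves (13).

We shall also use a counting bound. For every $c>0$,
$$
\#\big\{r\text{ dyadic}:\ |\{t:b(0,t)\ge cr^{-2}\}|\ge cr^2\big\}\le2K/c^2. \tag{14}
$$
It follows by integrating $\sum_rcr^{-2}1_{\{b(0,t)\ge cr^{-2}\}}\le2b(0,t)$ in time.

### Step 2. $S(r)+E(r)\le C_K$ for all $r\le r_0$

Since $O_u\le CS$, inequality (11) gives $E(r/2)\le\frac12E(r)+C_1(S(r)+1)$. Put
$$Y(r)=\max\{1,\ S(r),\ E(r)/(4C_1)\}.$$
Then $Y(r_0)\le C$ by Lemma 4, and
$$Y(r/2)\le\max\{Y(r),S(r/2)\}\le2^nY(r).$$

Suppose that $Y(r/2)>Y(r)$. Then $S(r/2)>Y(r)$. For each $t_j=T-jr^2\ge2r^2$, $j\ge0$, let $\mu_j$ and $\nu_j$ be the first and second integrals in (12) with $t=t_j$. The interval $(0,2r^2)$ contributes at most $\frac12$ to $S(r/2)$. Therefore
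$$\sum\mu_j\ge Y(r)/2,\qquad\sum\nu_j\le C_2Y(r).$$
Call $j$ *good* if $\nu_j\le4C_2\mu_j$. Then $\sum_{\rm good}\mu_j\ge Y(r)/4$. There are two possibilities.

* Every good $j$ has $\mu_j\le1$. Summing (13) over the disjoint time intervals gives $K\ge c\sum_{\rm good}\mu_j$. Thus $Y(r)\le CK$.
* Some good $j$ has $\mu_j>1$. By (13) and (14), this happens for at most $CK$ radii.

So once $Y$ exceeds $CK$, it can increase at most $CK$ times, each time by a factor of at most $2^n$. This proves the claim.

### Step 3. For each $\varepsilon>0$, at most $C_{K,\varepsilon}$ radii have $N(r/2)>\varepsilon$

For such a radius, choose $t$ with $\int_{t-r^2/4}^t\langle b\rangle_{r/2}>\varepsilon$. If $t\le2r^2$, then $\varepsilon\le m_0r^2$, which holds for boundedly many radii. Otherwise, by Step 2, (12) holds with $\mu=\varepsilon$ and $L=C_K/\varepsilon$. Now apply (13) and (14).

### Step 4. Decay

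Put $X=N+E$. We claim that there are $\varepsilon_0>0$ and a dyadic $\theta<1$, both depending on $K$, such that
$$
N(r)+r\le\varepsilon_0\quad\Longrightarrow\quad X(\theta r)\le\tfrac12X(r)+C_Kr^\beta. \tag{15}
$$
No smallness of $E(r)$ is required. In this step, $C$ and $C_K$ are independent of $\theta$.

Let $\theta$ be small and put $\gamma=\theta^{n(n+2)}$. Choose $L=L(\gamma)$ and an odd $C^2$ function $\Theta$, concave on $[0,\infty)$, with
$$\Theta(s)=s\ \text{ for }|s|\le1/\gamma,\qquad|\Theta''(s)|\le\frac\gamma{1+|s|},\qquad\Theta'(s)=0\ \text{ for }|s|\ge L.$$
This is possible because $\int^\infty ds/(1+s)=\infty$. Set $\varepsilon_0=(\gamma/L)^2$ and $\omega=(N(r)+r)^{1/2}$, so that $L\omega\le\gamma$. Rescale $B_r$ to $B_1$, so that (10) holds.

*Normalization on one time block.* Let $Q=B_1\times(t_1-1,t_1)$ lie within the rescaled time interval. Let $\kappa$ be a median of $b$ on $Q$. Then $0<\kappa\le2|Q|^{-1}\int_Qb\le2N(1)$. Put
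$$\delta=\int_Q\Gamma+\omega^2\kappa,\qquad\sigma=\sqrt{\kappa\delta}+\delta,\qquad v=\frac{b-\kappa}\sigma,\qquad V=\Theta(v).$$
Since $|\nabla b|^2\le Cb\Gamma$ and $b\le(\kappa+\sigma)(1+|v|)$,
$$
\int_Q\frac{|\nabla v|^2}{1+|v|}\le C\frac{(\kappa+\sigma)\delta}{\sigma^2}\le C. \tag{16}
$$
By (3), $\rho V_t=\nabla\cdot(\rho A\nabla V+G)+F$, where
$$G=\rho\,\Theta'(v)\frac b\sigma\mathbf a,\qquad F=-\rho\,\Theta''(v)\Big(A\nabla v+\frac b\sigma\mathbf a\Big)\cdot\nabla v+\rho\,\Theta'(v)\frac b\sigma q.$$
On $\{|v|\le L\}$ we have $b/\sigma\le1/\omega+L\le2L/\omega$. By (10), $|\mathbf a|\le C\omega^2$ and $\|q\|_{L^1(Q)}+\|\rho_t\|_{L^1(Q)}\le C\omega^2$. Together with (16), this gives
$$
\|G\|_{L^\infty(Q)}+\|F\|_{L^1(Q)}+L\|\rho_t\|_{L^1(Q)}\le C\gamma. \tag{17}
$$

*An $L^1$ bound for $V$.* Concavity gives $\Theta'(v)^2(1+|v|)\le1+|V|$. So (16) yields $\|\nabla V\|_1\le C(1+\|V\|_1)^{1/2}$, with norms over $Q$.

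For a fixed cutoff $\eta$, let $\bar V(t)=\int\eta\rho V/\int\eta\rho$. The equation for $V$, the bound $|V|\le L$ and (17) give $\int|\bar V'|\,dt\le C(1+\|\nabla V\|_1)$. Since $0$ is a median of $V$, Poincaré's inequality gives
$$\|V\|_1\le\|V-\bar V(t_1)\|_1\le C(1+\|\nabla V\|_1).$$
Hence $\|V\|_1\le C$.

*Comparison.* Let $U$ solve $\rho U_t=\nabla\cdot(\rho A\nabla U+G)$ in $Q$, with $U=V$ on the parabolic boundary. It exists in the energy class because $V\in H^1(Q)$. Test the equation for $V-U$ with approximations of $\operatorname{sign}(V-U)$. Since $\rho_t\le0$,
$$\sup_t\int_{B_1}|V-U|\le\|F\|_1\le C\gamma.$$
By Lemma 2(iii), the $C^{\alpha,\alpha/2}$ norm of $U$ on $B_{1/2}\times(t_1-\frac14,t_1)$ is at most $C$.

Fix almost any $t\in(t_1-\frac14,t_1)$. The set $\mathcal B=\{x\in B_{1/2}:|V-U|>\sqrt\gamma\}$ has measure at most $C\sqrt\gamma\le\frac12|B_\theta|$. On $B_{1/2}\setminus\mathcal B$ we have $|V|\le C<1/\gamma$, and hence $v=V$. So for $\theta\le s\le\frac12$ and $x,x'\in B_s\setminus\mathcal B$,
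$$|b(x)-\kappa|\le C_3\sigma,\qquad|b(x)-b(x')|\le C\sigma s^\alpha.$$
It follows that
$$\big|\sqrt{b(x)}-\sqrt{b(x')}\big|^2\le C_4s^\alpha\delta.$$
Indeed, if $\kappa\ge2C_3\sigma$, then both values of $b$ are at least $\kappa/2$, and $\sigma^2\le C\kappa\delta$. Otherwise $\sigma\le C\delta$, and the left side is at most $|b(x)-b(x')|$.

Choose $x'\in B_\theta\setminus\mathcal B$ and put $\lambda(t)=\sqrt{b(x',t)}$. The function $\varphi=(|\sqrt b-\lambda|-\sqrt{C_4s^\alpha\delta})_+$ vanishes on $B_s\setminus\mathcal B$, which is at least half of $B_s$. The Hölder and Sobolev–Poincaré inequalities give
$$\int_{B_s}\varphi^2\le C|\mathcal B|^{2/n}\int_{B_s}\Gamma.$$
Since $\gamma^{1/n}s^{-n}\le\theta^2$, we conclude that
$$
\big\langle(\sqrt b-\lambda(t))^2\big\rangle_s\le Cs^\alpha\delta+C\theta^2\int_{B_1}\Gamma(\cdot,t),\qquad\lambda(t)^2\le C(\kappa+\delta). \tag{18}
$$

*Summation over blocks.* Cover all times $t>1$ by the final quarters of blocks with bounded overlap. Each block has $\kappa+\delta\le CX(1)$. By Step 2,
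$$\sum_{\rm blocks}\delta\le C\big(E(1)+\omega^2S(1)\big)\le C_K(X(1)+r).$$
Use (18) for $t>1$ and (10) for $t\le1$. Undoing the rescaling, we obtain
$$
N(\theta r)\le C\big(\theta^2X(r)+r\big),\qquad O_b(sr)\le C_K\big(s^\alpha X(r)+r\big)\quad(\theta\le s\le\tfrac12). \tag{19}
$$

*From $b$ to $u$.* We claim that, for every dyadic $R\le r_0$,
$$
O_u(R)\le C_K\big(O_b(R)+R^\beta\big). \tag{20}
$$
To see this, put
$$\mu(t)=\langle\sqrt b\rangle_R,\qquad\bar Z(t)=\int_0^t\mu^2,\qquad\bar w=\mathcal W(\bar Z,w_0(0)),\qquad\Pi(x)=\int_0^T(\sqrt b-\mu)^2dt.$$
Then $\bar Z\le S(R)\le C_K$. By Cauchy–Schwarz, $|Z-\bar Z|\le\Pi+C_K\sqrt\Pi$. By (4) and Morrey's inequality for $w_0$,
$$|w-\bar w|^2\le C\min(1,|Z-\bar Z|^2)+CR^\beta\le C_K\Pi+CR^\beta\quad\text{in }B_R.$$
Also,
$$(\sqrt u-e^{\bar w/2}\mu)^2\le C(\sqrt b-\mu)^2+C\mu^2|w-\bar w|^2.$$
Average over $B_R$ and integrate in time. Since $\langle\Pi\rangle_R=O_b(R)$, this gives (20).

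*End of Step 4.* Inequalities (11), (19) and (20) give
$$E(sr/2)\le\tfrac12E(sr)+C_K\big(s^\alpha X(r)+r^\beta\big)\qquad(\theta\le s\le\tfrac12).$$
Iterate this, starting from $E(r/2)\le2^nE(r)$ and using $\alpha<1$. Adding the bound for $N(\theta r)$, we get
$$X(\theta r)\le C_K\theta^\alpha X(r)+C_Kr^\beta.$$
Choosing $\theta$ small proves (15).

### Step 5. Conclusion

By Step 2, $X\le C_K$ at all radii. Choose $j_0$ with $2^{-j_0}C_K\le\varepsilon_0/4$. By Step 3, there is a radius $r_1\ge c_K$ with
$$N(r_1)\le\theta^{nj_0}\varepsilon_0/2,\qquad r_1+2C_Kr_1^\beta\le\varepsilon_0/4.$$
For $j\le j_0$ we have $N(\theta^jr_1)\le\varepsilon_0/2$, so (15) applies at these radii. As long as it applies, it gives
$$X(\theta^jr_1)\le2^{-j}C_K+\varepsilon_0/4.$$
For $j\ge j_0$ this is at most $\varepsilon_0/2$. By induction, (15) applies for every $j$.

Thus $X(\theta^jr_1)\to0$ at a geometric rate depending only on $K$ and the fixed data. Intermediate radii are covered by $N(s)\le(r/s)^nN(r)$. ∎

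## 5. End of the proof of Proposition 3

Fix a small $\lambda\le4^{-n}$, to be specified below. We may assume that $m$ is as large as we wish in terms of $\lambda$. For $j\ge1$ consider the statement
$$
ug(w)\le\lambda^jm\quad\text{on }\{b>(1-2^{-j-1})m\}. \tag{$P_j$}
$$

**Proof of $(P_1)$.** Let $b(x_0,t_0)>\frac34m$. Then $t_0\ge\tau$. Apply Lemma 5 with $s=\frac14$, $R=Cm$ and $r=c/\sqrt m$. For the solution restricted to $[0,t_0]$, it gives $N(r)\ge cmr^2\ge c'$.

By Proposition 6, for any given $K$ we have $Z(x_0,t_0)>K$ once $m$ is large enough in terms of $K$. By (4), $ug(w)\le Cme^{-cK}$ at $(x_0,t_0)$. Choosing $K$ large proves $(P_1)$.

**Induction step.** Assume $(P_j)$, and suppose that
$$
\lambda^jm>1+h(m/2). \tag{21}
$$
Let $s=2^{-j-2}$ and $b(x_0,t_0)>(1-s)m$. Lemma 5 applies with $R=C\lambda^jm$ and
$$r=c_1s(\lambda^jm)^{-1/2},$$
where $c_1\le r_0$ is small and independent of $\lambda$ and $j$. So $b>m/2$ on a fixed fraction of $B_r\times(t_0-r^2,t_0)$.

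Put $k=e^{-M}m/2$. On $\{b<k\}$ we have $u<m/2$. By (21),
$$q\ge-C-h(m/2)\ge-Cr^{-2}$$
there. Lemma 2(ii) gives $b(x_0,\cdot)\ge cm$ on $(t_0-cr^2,t_0)$. Hence
$$Z(x_0,t_0)\ge cmr^2\ge c(4\lambda)^{-j}.$$
By (4), at this point
$$ug(w)\le Cm\exp\big(-c(4\lambda)^{-j}\big)\le C(4\lambda)^{3j}m.$$
The constants are independent of $\lambda$ and $j$. For small $\lambda$, the right side is at most $\lambda^{2j}m\le\lambda^{j+1}m$ for every $j\ge1$. This fixes $\lambda$ and proves $(P_{j+1})$.

**Conclusion.** Let $j$ be the first index for which (21) fails. Then $(P_j)$ holds. On $\{b>(1-2^{-j-1})m\}$ we therefore have
$$q\le C-h(m/2)+\lambda^jm\le C.$$
By (9), $m\le C2^{nj}$. By minimality of $j$, $\lambda^{j-1}m\ge1$. So
$$2^{n(j-1)}\le\lambda^{-(j-1)/2}\le\sqrt m.$$
Thus $m\le C\sqrt m$, and Proposition 3 is proved. ∎

## 6. Proof of Theorem 1

### Regular solutions exist on every time interval

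Assume that $d>0$ on $\bar\Omega$, that $b_0=u_0e^{-w_0}$ is positive and Lipschitz on $\bar\Omega$, and that $n\le2$ or (F) holds. Fix $T$, and let $L$ exceed the constant in Proposition 3.

Given $\tilde b\in C(\bar\Omega\times[0,T])$ with $0\le\tilde b\le L$, put
$$w=\mathcal W\Big(\int_0^t\tilde b,\ w_0\Big),\qquad\rho=e^w,\qquad q=f(x,\rho\tilde b,w)+\rho\tilde b\,g(w).$$
Galerkin's method gives a unique energy solution of the linear no-flux problem
$$\rho b_t=\nabla\cdot\big(\rho(D\nabla b+\tilde b\,\mathbf a)\big)+\rho q\tilde b,\qquad b(\cdot,0)=b_0.$$
Extend $b-b_0$ by zero to $t<0$, keeping $\rho$ constant in time there. In each chart, this function solves an equation as in Lemma 2(iii) with bounded $G$ and $F$. So $b$ is bounded in a Hölder space on $\bar\Omega\times[0,T]$, independently of $\tilde b$.

The map $\tilde b\mapsto\min(b_+,L)$ is therefore compact. It is continuous by uniqueness for the linear problem. Schauder's theorem gives a fixed point.

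As long as $0<b<L$, we have $\tilde b=b$, and $(\rho b,w)$ solves (1). There $b$ solves the linear equation (3) with bounded $q$. Its coefficients $\rho D$ and $\rho\mathbf a$ are Lipschitz in time, and $D$ is symmetric. Testing the Galerkin approximations of this equation with their time derivatives gives $b_t\in L^2$. So the solution is regular.

Proposition 3 prevents $b$ from reaching $L$, and Lemma 2(ii) prevents it from reaching $0$. Hence the solution is regular on all of $[0,T]$.

### Passage to the limit

Put $d_\varepsilon=d+\varepsilon$ and $D_\varepsilon=D+\varepsilon I$. These satisfy (H1) uniformly in $\varepsilon\in(0,1)$. Choose positive, Lipschitz, uniformly bounded $b_{0\varepsilon}\to u_0e^{-w_0}$ in $L^1$.

In case (b), put $f_\varepsilon=f$. Otherwise put $f_\varepsilon=f(x,\min(u,1/\varepsilon),w)$, which is bounded and so satisfies (F). Let $(u_\varepsilon,w_\varepsilon)$ be corresponding regular solutions on $[0,1/\varepsilon]$.

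Carry out the computation leading to (6) on $\Omega$, with $\eta=k=1$. Using $|\mathbf a|\le\Lambda\sqrt{d_\varepsilon}$, we get
$$\frac d{dt}\int_\Omega\Big(\Psi(u_\varepsilon)+\tfrac12D_\varepsilon\nabla y_\varepsilon\cdot\nabla y_\varepsilon\Big)+c\int_\Omega d_\varepsilon\Gamma_\varepsilon+\int_\Omega u_\varepsilon|f_\varepsilon|\log_+u_\varepsilon\le C\int_\Omega(1+\Psi(u_\varepsilon)).$$
The constant depends on the source only through $\sup f$ and $\sup_{u\le1}|f|$. By Gronwall's lemma, on each finite time interval:

* $u_\varepsilon$ is bounded in $L^\infty_tL^1_x$, and $u_\varepsilon$ and $u_\varepsilon f_\varepsilon$ are uniformly integrable;
* $\sqrt{d_\varepsilon}\,\nabla\sqrt{u_\varepsilon}$, $\sqrt{d_\varepsilon}\,\nabla w_\varepsilon$ and $\sqrt{d_\varepsilon u_\varepsilon}\,\nabla w_\varepsilon$ are bounded in $L^2$.

On balls compactly contained in $P$, it follows that $u_\varepsilon$ is bounded in $L^2_tW^{1,1}_x$ and $\partial_tu_\varepsilon$ is bounded in $L^1_tH^{-k}_x$ for large $k$. The Aubin–Lions–Simon lemma and uniform integrability give a subsequence with $u_\varepsilon\to u$ almost everywhere and in $L^1(P_T)$, for every $T$.

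Since $w_\varepsilon$ is a fixed Lipschitz function of $(\int_0^tu_\varepsilon,w_0)$, it converges to a solution $w$ of the second equation. Vitali's theorem gives $u_\varepsilon f_\varepsilon\to uf$ in $L^1(P_T)$.

Because $\sqrt{u_\varepsilon}\to\sqrt u$ strongly in $L^2$, the three gradient expressions converge weakly in $L^2(P_T)$ to the corresponding expressions in $(u,w)$. Therefore
$$J_\varepsilon=\sqrt{u_\varepsilon}\,D_\varepsilon\big(2\nabla\sqrt{u_\varepsilon}-\sqrt{u_\varepsilon}\,\nabla w_\varepsilon\big)+u_\varepsilon\mathbf a\rightharpoonup J\quad\text{in }L^1(P_T),$$
and $J/\sqrt d\in L^1(P_T)$.

Let $\chi_j=\min\{1,(j\sqrt d-1)_+\}$. Then
$$
\chi_j\to1_P,\qquad\sqrt d\,|\nabla\chi_j|\le C\,1_{\{0<\sqrt d\le2/j\}}\to0\quad\text{a.e.} \tag{22}
$$
Test with $\chi_j\phi$, let $\varepsilon\to0$, and then let $j\to\infty$. This gives (2) with $\Omega$ replaced by $P$.

On $\{d=0\}$, define $(u,w)$ by the ODE system $u_t=uf$, $w_t=-ug(w)$ with the given data. By (H4), its solution is global and bounded on finite time intervals. Adding the two identities gives (2) and proves (a).

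In case (b), Proposition 3 bounds $u_\varepsilon$ uniformly on finite time intervals. So the limit is a bounded energy solution. On compact subsets of $\{d>0\}$, Lemma 2(iii) bounds the Hölder norm of $b_\varepsilon$ on $[t,T]$ by $Ct^{-\alpha/2}$. This is integrable in $t$, so $Z$, $w$ and $u$ are locally Hölder continuous as well.

*Comparison with the definition in [11].* In that setting, $J=(du)_x-duw_x$. Integrating by parts against $\chi_j\phi_x$ and using (22) turns (2) into the identity required there. The condition $w\in L^1_tW^{1,1}(\{d>0\})$ in [11] is to be read locally in $\{d>0\}$, which is what the proof there provides.

### Uniqueness

Let $(u_i,w_i)$, $i=1,2$, be bounded energy solutions. Put $\rho_i=e^{w_i}$ and $b_i=u_i/\rho_i$. Then $\partial_t\rho_i$ is bounded on finite time intervals, and $\sqrt d\,\nabla b_i\in L^2(P_T)$.

By (22), identity (2) holds separately on $P$ and on $\{d=0\}$. On the latter set both pairs solve the same ODE, so they agree. On $P$, the cutoffs (22) and density allow all bounded test functions with $\phi_t,\ \sqrt d\,\nabla\phi\in L^2$ that vanish for large $t$.

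Put $z=\int_0^t(b_1-b_2)$. By (4),
$$|w_1-w_2|+|\rho_1-\rho_2|\le C|z|,\qquad u_1-u_2=\rho_1z_t+O(|z|).$$
For $t_*\le1$ define
$$\mathcal X=\int_0^{t_*}\!\!\int_Pz_t^2+\sup_{t\le t_*}\int_Pd|\nabla z|^2.$$
Test the equation for $b_2$ with $\chi_j^2z^2b_2$ and let $j\to\infty$. Since $b_2$ is bounded and $z(\cdot,0)=0$,
$$
\int_0^{t_*}\!\!\int_Pd\,z^2|\nabla b_2|^2\le C\int_0^{t_*}\!\!\int_P\big(d|\nabla z|^2+z^2+|zz_t|\big)\le C\mathcal X. \tag{23}
$$

For $s\le t_*$, test the difference of the two equations with $\phi(t)=(z(s)-z(t))1_{\{t<s\}}$. We have
$$J_1-J_2=\rho_1D\nabla z_t+(\rho_1-\rho_2)D\nabla b_2+(u_1-u_2)\mathbf a.$$
With double integrals taken over $P\times(0,s)$, integration by parts in time gives
$$\iint\rho_1D\nabla z_t\cdot\nabla\phi=\frac12\int_P\rho_1(\cdot,0)\,D\nabla z(s)\cdot\nabla z(s)+\frac12\iint\partial_t\rho_1\,D\nabla\phi\cdot\nabla\phi.$$
It follows that
$$\iint z_t^2+\int_Pd|\nabla z(s)|^2\le C\iint\Big[|zz_t|+d|\nabla\phi|^2+d|z||\nabla b_2||\nabla\phi|+(|z_t|+|z|)\big(\sqrt d|\nabla\phi|+|\phi|\big)\Big].$$
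Now $\iint(z^2+\phi^2)\le Ct_*^2\mathcal X$ and $\iint d|\nabla\phi|^2\le4t_*\mathcal X$. With (23), the right side is at most $C\sqrt{t_*}\,\mathcal X$.

Taking the supremum over $s$ gives $\mathcal X=0$ for small $t_*$. The constant is uniform on each finite time interval, so the argument can be repeated on successive intervals of length $t_*$. This proves (b).

### Classical regularity

Under the hypotheses of (c), take $b_{0\varepsilon}=b_0+\varepsilon$. The Hölder estimate up to $t=0$ obtained above is then uniform in $\varepsilon$. So $b,u,\rho,\rho_t$ are Hölder continuous on $\bar\Omega\times[0,T]$, with some exponent $\alpha$.

Integrating (1) in time gives the conormal problem
$$\nabla\cdot\Big(\rho D\nabla Z-\int_0^t\rho_tD\nabla Z\,ds+\mathbf a\int_0^tu\,ds\Big)=u-u_0-\int_0^tuf\,ds.$$
Invert the elliptic operator $\nabla\cdot(\rho D\nabla\,\cdot\,)$ at each time. This gives a linear Volterra equation $\nabla Z=F_0+\mathcal K\nabla Z$.

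By the elliptic $C^{1+\alpha}$ estimate, $F_0\in L^\infty_tC^\alpha_x$. By that estimate and the energy estimate,
$$\|\mathcal K\Xi(t)\|\le C\int_0^t\|\Xi(s)\|\,ds$$
both in $C^\alpha(\bar\Omega)$ and in $L^2(\Omega)$. The Neumann series converges in both spaces. Hence $\nabla Z$ is bounded, and by (4) so is $\nabla w$.

Thus $b$ solves
$$b_t=\nabla\cdot(D\nabla b+b\mathbf a)+\nabla w\cdot(D\nabla b+b\mathbf a)+qb,\qquad(D\nabla b+b\mathbf a)\cdot\nu=0,$$
with smooth principal part and bounded lower-order coefficients. Parabolic $L^s$ theory for large $s$ makes $\nabla b$ Hölder continuous, and by (4) the same holds for $\nabla w$. Schauder theory then gives $b\in C^{2,1}(\bar\Omega\times[0,T])$. By (4), $w$ and $u=e^wb$ belong to this space as well. This proves (c). ∎
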